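\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\G}{\mathcal{G}_\alpha(w)}
\newcommand{\GP}{\mathcal{G}^{\intercal}_\alpha(w)}
\newcommand{\bigo}{\mathcal{O}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}
\DeclareMathOperator{\lcp}{lcp}
\DeclareMathOperator{\erfc}{erfc}

\title{Counting Maximal $\alpha$-gapped Repeats by Their Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $\alpha\ge1$, two occurrences of a factor $u$ in a word form an
$\alpha$-gapped repeat if they start at most $\alpha|u|$ positions apart. The
repeat is maximal if the two occurrences are preceded by different letters and
followed by different letters. The best known upper bound on the number of such
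repeats in a word of length $n$ is $3(\pi^2/6+5/2)\alpha n\approx12.43\,\alpha n$.
We show that this number is less than $3.1\,\alpha n$ for every $\alpha\geq 1$,
and at most $2\alpha n+\bigo(n\log\alpha)$ as $\alpha$ grows. We also construct
binary words with $(1.15-o(1))\alpha n$ maximal $\alpha$-gapped repeats, so the
optimal constant for large $\alpha$ lies between $1.15$ and $2$. The same method
improves the bound for maximal $\alpha$-gapped palindromes.
\end{abstract}

\section{Introduction}

Gapped repeats $uvu$ and gapped palindromes $uvu^{\intercal}$ generalize squares
and palindromes by letting the two arms stand apart, as they often do in genetic
sequences. A word can contain quadratically many maximal ones.
Following~\cite{KK09,KPPK}, one therefore requires $|uv|\le\alpha|u|$ and speaks
of \emph{$\alpha$-gapped} repeats and palindromes.

The largest possible number of maximal $\alpha$-gapped repeats in a word of
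length $n$ has order $\alpha n$~\cite{CKK,GIIKM}, and what remains open is the
constant. Gawrychowski, I, Inenaga, K\"oppl and Manea~\cite{GIIKM} proved the
bound $18\alpha n$. I and K\"oppl~\cite{IK} lowered it to
$3(\pi^2/6+5/2)\alpha n\approx12.43\,\alpha n$, allowing also overlapping arms.
We prove the following, with overlapping arms allowed as well.
\begin{itemize}
\item For every $\alpha\ge1$, a word of length $n$ has fewer than $3.1\,\alpha n$
  maximal $\alpha$-gapped repeats (Theorem~\ref{thm:uniform}).
\item It also has at most $(2\alpha+13\ln\alpha+28)n$ of them
  (Theorem~\ref{thm:two}). This is the better bound for $\alpha\ge77$.
\item For every $\varepsilon>0$ and all large $\alpha$, there are binary words
  with at least $(1.15-\varepsilon)\alpha n$ of them (Theorem~\ref{thm:lower}).
\end{itemize}
We do not determine the optimal constant, but for large $\alpha$ the upper and
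lower bounds now differ by a factor below $1.75$. The lower bound also rules out
the bound $\alpha n$, which would be the natural analogue of the runs
theorem~\cite{runs}. For maximal $\alpha$-gapped palindromes we obtain the bound
$(6.2\sqrt{\alpha^2+1}+1)n$. For every $\alpha\ge1$, its coefficient of $n$ is
smaller than that of the bound $7(\pi^2/6+1/2)\alpha n-5n-1$ in~\cite{IK}.

The proofs in~\cite{KPPK,CKK,GIIKM,IK} count repeats with partly periodic arms
through runs, and the other repeats through a packing of points. We use neither
tool. We spread the weight of a repeat over the pairs of matching positions in
its arms, an idea that Kolpakov, Kucherov and Ochem~\cite{KKO} used to get a
bound with an extra factor $\ln n$. Our weights are Gaussians whose width depends
on the distance to the end of the arm, and this makes the sum over all scales
telescope. The analytic fact behind it, that Gaussian smoothing does not increase
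an $L^2$ norm, is classical. So is the use of positive definite kernels for
counting, as in Delsarte's method~\cite{Delsarte}. We know of no earlier
application of them to gapped repeats.

\section{Preliminaries on words}

Let $w=w[1]\cdots w[n]$, $n\geq1$, be a word over an arbitrary alphabet $\Sigma$.
We write $w[i,j]$ for $w[i]\cdots w[j]$ and $u^{\intercal}$ for the reverse of
$u$. We take $w[0]$ and $w[n+1]$ to be two different symbols outside $\Sigma$.
The length of the longest common prefix of two words $s,s'$ is $\lcp(s,s')$, and
for positions $x,y$ we put $\lcp(x,y)=\lcp(w[x,n],w[y,n])$. A word is
\emph{unary} if all its letters are equal. A \emph{block} of $w$ is a maximal
interval of $[1,n]$ that carries a unary factor. We write $x_+=\max(x,0)$, and
$\ind{P}$ is $1$ if $P$ holds and $0$ otherwise.

A \emph{repeat} in $w$ is a triple $(i,p,\ell)$ of positive integers with
$i+p+\ell-1\le n$ and $w[i,i+\ell-1]=w[i+p,i+p+\ell-1]$. These two occurrences
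are its \emph{arms}, and $p$ is its \emph{period}. The repeat is
\emph{$\alpha$-gapped} if $p\le\alpha\ell$. It is \emph{maximal} if
$w[i-1]\ne w[i+p-1]$ and $w[i+\ell]\ne w[i+p+\ell]$. We denote the set of maximal
$\alpha$-gapped repeats by $\G$. This is the definition of~\cite{IK}; the repeats
of~\cite{GIIKM} are those with $p\ge\ell$.

\begin{lemma}\label{lem:pairs}
Let $(i,p,\ell)$ be a maximal repeat and $1\le k\le\ell$. The suffixes of length
$k$ of its arms start at positions $x<y$ with $y-x=p$ and $\lcp(x,y)=k$. The pair
$(x,y)$ determines the repeat and $k$.
\end{lemma}
\begin{proof}
The first claim is maximality on the right. The repeat is recovered by extending
the match $w[x]=w[y]$ as far as possible in both directions.
\end{proof}

Our numerical constants are values of the complementary error function $\erfc$
and of
\[
E_1(x)=\int_x^\infty\frac{e^{-v}}{v}\,dv
      =-0.5772156\ldots-\ln x-\sum_{k\ge1}\frac{(-x)^k}{k\cdot k!}.
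\]

\section{Energy analysis}\label{sec:energy}

Fix a parameter $\kappa\in(0,1/2]$. For $t>0$ and real $p$, let
\[
\gamma_t(p)=\frac1t\exp\Bigl(-\frac{\kappa^2p^2}{t^2}\Bigr).
\]
The integral of $\gamma_t$ does not depend on $t$. By Poisson summation,
\begin{equation}\label{eq:mass}
\sum_{p\in\mathbb Z}\gamma_1(p)
=\frac{\sqrt\pi}{\kappa}\sum_{j\in\mathbb Z}e^{-\pi^2j^2/\kappa^2}
<1.0001\,\frac{\sqrt\pi}{\kappa}.
\end{equation}

\begin{definition}
An \emph{anchored set} is a finite set $S$ of words in which every $s\in S$ has
an integer \emph{anchor} $x_s$. Different words may have the same anchor. The
\emph{energy} of $S$ at scale $t$ is
\[
Q_t(S)=\sum_{s,s'\in S}\gamma_t(x_s-x_{s'}),
\]
where the sum runs over all ordered pairs, including those with $s=s'$.
\end{definition}

We view a set of positions of $w$ as an anchored set: position $x$ stands for the
suffix $w[x,n]$ with anchor $x$. The next lemma says that the energy at one scale
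pays for the pairs that separate at all later scales.

\begin{lemma}\label{lem:energy}
Let $S$ be an anchored set, $r\ge1$ an integer, and $0<t_1\le t_2\le\cdots$. Then
\[
\sum_{k\ge r}\ \sum_{\substack{s\ne s'\in S\\ \lcp(s,s')=k}}
\gamma_{t_k}(x_s-x_{s'})\ \le\ Q_{t_r}(S),
\]
where the inner sum runs over ordered pairs.
\end{lemma}
\begin{proof}
The Fourier representation of the Gaussian gives, for every anchored set $C$,
\[
Q_t(C)=\frac1{2\kappa\sqrt\pi}\int_{\mathbb R}e^{-t^2\omega^2/(4\kappa^2)}
\Bigl|\sum_{s\in C}e^{\mathrm i\omega x_s}\Bigr|^2d\omega .
\]
Hence $Q_t(C)$ is nonincreasing in $t$.

Call $s,s'\in S$ \emph{$k$-equivalent} if $s=s'$ or $\lcp(s,s')\ge k$. Let
$P_k(t)$ be the sum of $Q_t(C)$ over the classes $C$ of this equivalence
relation. The inner sum in the statement equals $P_k(t_k)-P_{k+1}(t_k)$. By
monotonicity, this is at most $P_k(t_k)-P_{k+1}(t_{k+1})$. These differences
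telescope and all $P_k$ are nonnegative, so the total is at most
$P_r(t_r)\le Q_{t_r}(S)$.
\end{proof}

The following estimate will bound from below the energy used up by one repeat.

\begin{lemma}\label{lem:weight}
For every integer $\ell\ge1$,
$\displaystyle\sum_{k=1}^{\ell}\frac1k\exp\Bigl(-\frac{\ell^2}{10k^2}\Bigr)\ge e^{-1/10}$.
\end{lemma}
\begin{proof}
For $\ell=1$ we have equality, and for $\ell=2$ the sum is
$e^{-2/5}+e^{-1/10}/2>1$. Let $\ell\ge3$. The function
$g(x)=x^{-1}e^{-1/(10x^2)}$, with $g(0)=0$, is smooth on $[0,1]$. Our sum equals
$T+g(1)/(2\ell)$, where $T$ is the trapezoidal sum of $g$ on $[0,1]$ with step
$1/\ell$. Moreover,
\[
\int_0^1g=\tfrac12E_1(0.1)=0.911\ldots>e^{-1/10}=g(1)>0.9 .
\]
Integrating by parts twice gives $T-\int_0^1g=\int_0^1\beta g''$, where
$\beta(x)=\frac12(x-\frac k\ell)(\frac{k+1}\ell-x)$ on
$[\frac k\ell,\frac{k+1}\ell]$. Note that $0\le\beta\le1/(8\ell^2)$.

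With $v=1/(10x^2)$ we have $g'=10e^{-v}(2v^2-v)$. As a function of $x$, this
decreases only between the two points with $v=(5\pm\sqrt{17})/4$, where it falls
from $8.30\ldots$ to $-0.98\ldots$. So the negative part of $g''$ has integral
less than $10$. Our sum is therefore at least
$\int_0^1g+0.45/\ell-1.25/\ell^2\ge\int_0^1g$.
\end{proof}

\section{Gapped repeats}\label{sec:repeats}

Applying Section~\ref{sec:energy} to all positions at once gives our first bound.

\begin{theorem}\label{thm:uniform}
For every word $w$ of length $n$ and every real $\alpha\ge1$, we have
$|\G|<3.1\,\alpha n$.
\end{theorem}
\begin{proof}
Use Lemma~\ref{lem:energy} with $\kappa=1/(\alpha\sqrt{10})$, $S=[1,n]$, $r=1$
and $t_k=k$. By Lemma~\ref{lem:pairs}, a repeat $(i,p,\ell)\in\G$ contributes
$2\sum_{k=1}^\ell\gamma_k(p)$ to the left side, and different repeats use
different pairs. Since $p\le\alpha\ell$, this contribution is at least
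$2e^{-1/10}$ by Lemma~\ref{lem:weight}. By~\eqref{eq:mass}, the right side is
less than $1.0001\sqrt{10\pi}\,\alpha n$. Finally,
$1.0001\sqrt{10\pi}\,e^{1/10}/2<3.098$.
\end{proof}

The estimate of $Q_1(S)$ above treats all positions as if they carried the same
letter. To reach the constant $2$, we count matches inside blocks directly and
use energy only for the rest.

Every repeat has a left end and a right end, so $\G$ has $2|\G|$ ends in total.
For $(i,p,\ell)\in\G$ let $K=\lceil p/\alpha\rceil$, so that $K\le\ell$. The
right (left) end is \emph{plain} if the suffix (prefix) of length $K$ of the arm
is unary. Otherwise it is \emph{mixed}. We charge both kinds of ends to the
boundaries between blocks.

The \emph{cut} $x\in[0,n]$ lies between the positions $x$ and $x+1$, and its
\emph{type} is $(w[x],w[x+1])$. A cut is a \emph{step} if these two letters
differ. For a step $z$, let $a_z$ be the length of the block ending at $z$ and
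$b_z$ the length of the block starting at $z+1$, with $a_0=b_n=0$. Put
$M_z=\max(a_z,b_z)$ and $\mu_z=\min(a_z,b_z)$. Every block touches two steps, so
\begin{equation}\label{eq:budget}
\sum_z(M_z+\mu_z)=2n .
\end{equation}
Two different steps of the same type are \emph{twins}. The steps $0$ and $n$ have
no twins. Sums over $(z,y)$ run over all ordered pairs of twins, and for such a
pair we write
\[
d=|z-y|/\alpha,\qquad a_{zy}=\min(a_z,a_y),\qquad b_{zy}=\min(b_z,b_y).
\]
The terms $M_z$ in~\eqref{eq:budget} will pay for the plain ends and leave a
surplus for every nearby twin. This surplus and the terms $\mu_z$ will pay for
the mixed ends. We begin with the plain ends.

\begin{lemma}\label{lem:plain}
The number of plain ends is at most
$2\alpha\sum_zM_z-2\sum_{(z,y)}\ind{d\le M_z}$.
\end{lemma}
\begin{proof}
Consider a plain right end and the two cuts that follow the arms. Their types
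agree in the first letter and differ in the second. So at least one of them is a
step; call it $z$, and call the other cut $x$. Since the end is plain, $a_z\ge K$,
and hence $|x-z|=p\le\alpha M_z$. In the same way, a plain left end gives a step
$z$ and a cut $x$ with $|x-z|\le\alpha M_z$ whose types agree only in the second
letter. The pair $(z,x)$ determines the end.

Now fix a step $z$ of type $(c,c')$. At most $2\alpha M_z$ cuts $x$ satisfy
$0<|x-z|\le\alpha M_z$. Every twin $y$ in this range rules out two of them. One
is $y$ itself, whose type agrees with $(c,c')$ in both letters. The other is
$y-a_y$ if $y>z$, and $y+b_y$ if $y<z$. This cut lies strictly between $z$ and
$y$, and its type agrees with $(c,c')$ in neither letter. All the cuts ruled out
in this way are different.
\end{proof}

For the mixed ends we take $\kappa=1/(2\alpha)$. Let
$\lambda=2/E_1(1/4)=1.915\ldots$ and
\[
\varphi(x)=\lambda\int_{x/2}^\infty\frac{e^{-v^2}}{v}\,dv
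          =\frac{E_1(x^2/4)}{E_1(1/4)}\qquad(x>0).
\]
The function $\varphi$ is decreasing, $\varphi(1)=1$, and
$\varphi(x)\le1+2\ln(1/x)$ for $x\le1$. The substitution $v=\kappa p/t$ shows
that
\begin{equation}\label{eq:phi}
\lambda\int_0^m\gamma_t(p)\,dt=\varphi\Bigl(\frac{p}{\alpha m}\Bigr)
\qquad(p,m>0).
\end{equation}
For real $d>0$ and integers $m\ge1$, define
\[
\theta(d,m)=
\begin{cases}
\max\{\varphi(d/m),\,2\}&\text{if }d\le m,\\
\varphi(d/m)+\varphi(\lceil d\rceil/m)&\text{if }d>m.
\end{cases}
\]
The value in the second case is less than $2$. It follows that $\theta$ is
nonincreasing in $d$ and nondecreasing in $m$.

\begin{lemma}\label{lem:mixed}
The number of mixed ends is at most
\[
\frac12\sum_{(z,y)}\bigl(\theta(d,a_{zy})+\theta(d,b_{zy})\bigr)+2n(4+\ln\alpha).
\]
\end{lemma}
\begin{proof}
Consider a repeat with a mixed right end, and let $m<K$ be the length of the
longest unary suffix of its arm. Give the repeat the weight
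\[
\lambda\int_m^K\gamma_t(p)\,dt\ \ge\ \lambda\int_m^K\gamma_t(\alpha K)\,dt
=1-\varphi(K/m).
\]
The cuts $z,y$ that precede the two copies of this unary suffix are twins at
distance $p$, and they determine the repeat. Maximality on the right gives
$b_{zy}=m$. Also $K=\lceil d\rceil$, so $d>m$. Let $W$ be the total weight. Then
the number of mixed right ends is at most
\begin{equation}\label{eq:right}
W+\frac12\sum_{(z,y)}\varphi(\lceil d\rceil/b_{zy})\,\ind{d>b_{zy}}.
\end{equation}

To bound $W$, consider for all letters $c\ne c'$ and all $r\ge1$ the set $S$ of
starting positions of the factor $c^rc'$ in $w$. These sets are disjoint. For
$\xi\in[0,1]$, apply Lemma~\ref{lem:energy} to each of them, with its own $r$ and
with $t_k=\max(k-1+\xi,\kappa)$. Note that $t_k=k-1+\xi$ for $k\ge2$. Add these
inequalities, integrate over $\xi$, and multiply by $\lambda$.

\emph{The left side is at least $2W$.} For a repeat as above and $m<k\le K$, the
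suffix of length $k$ of the arm is not unary. So it begins with some $c^rc'$ with
$r<k$, and the two positions given by Lemma~\ref{lem:pairs} lie in the same set
$S$. Taken in both orders, they contribute $2\lambda\int_{k-1}^k\gamma_t(p)\,dt$.

\emph{The right side} is $\lambda\sum_S\int_0^1Q_{t_r}(S)\,d\xi$. We split it into
three parts.
\begin{itemize}
\item For $r=1$, the range $\xi<\kappa$ contributes
  $\lambda\kappa\,Q_\kappa(S)\le\lambda|S|\sum_{p\in\mathbb Z}e^{-p^2}\le3\lambda|S|$.
\item The remaining diagonal terms contribute $\lambda|S|\ln(1/\kappa)$ if $r=1$,
  and $\lambda|S|\ln\frac r{r-1}$ if $r\ge2$. Both are at most
  $\lambda|S|\ln(2\alpha)$.
\item Pairs of different positions in a common set $S$ are exactly the pairs
  $(z-r+1,\,y-r+1)$, where $z,y$ are twins and $1\le r\le a_{zy}$. The remaining
  contribution of such a pair is at most
  $\lambda\int_{r-1}^r\gamma_t(z-y)\,dt$. By~\eqref{eq:phi}, the sum of these
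  bounds over $r$ is $\varphi(d/a_{zy})$.
\end{itemize}
Since $\sum_S|S|\le n$ and $\lambda<2$, we obtain
$W\le\frac12\sum_{(z,y)}\varphi(d/a_{zy})+n(4+\ln\alpha)$.

Insert this in~\eqref{eq:right}. The same argument for $w^{\intercal}$ bounds the
number of mixed left ends, with $a$ and $b$ exchanged. The lemma follows by
adding the two bounds, because
$\varphi(d/m)+\varphi(\lceil d\rceil/m)\ind{d>m}\le\theta(d,m)$.
\end{proof}

Lemmas~\ref{lem:plain} and~\ref{lem:mixed} together give
\begin{equation}\label{eq:main}
|\G|\le\alpha\sum_zM_z+\frac14\sum_{(z,y)}X(z,y)+n(4+\ln\alpha),
\end{equation}
where
\[
X(z,y)=\theta(d,a_{zy})+\theta(d,b_{zy})-2\cdot\ind{d\le M_z}-2\cdot\ind{d\le M_y}.
\]
It remains to share the cost $X(z,y)$ between $z$ and $y$. For a step
$z\notin\{0,n\}$, let $h_z=M_z+1$ and
\[
F_z(d)=\bigl(\theta(d,a_z)+\theta(d,b_z)-4\cdot\ind{d\le M_z}\bigr)_+ .
\]
The function $F_z$ is nonincreasing on $(0,M_z]$ and on $(M_z,\infty)$.

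\begin{lemma}\label{lem:integral}
For every step $z\notin\{0,n\}$, we have $\int_0^\infty F_z\le2h_z\mu_z$.
\end{lemma}
\begin{proof}
We have $\varphi'(x)=-\lambda e^{-x^2/4}/x$, so $\varphi$ is convex. Integration
by parts gives
\[
\int_0^\infty\bigl(\varphi(v)-\varphi(x)\bigr)_+dv\le\lambda x,\qquad
\int_x^\infty\varphi=\lambda\sqrt\pi\,\erfc(x/2)-x\varphi(x).
\]
We use the values
\begin{gather*}
\varphi(0.32)=2.981\ldots,\quad \varphi(0.55)=1.990\ldots,\quad
\varphi(1.25)=0.687\ldots,\quad \varphi(2)=0.210\ldots,\\
\lambda\sqrt\pi=3.394\ldots,\quad \erfc(1/2)=0.4795\ldots,\quad
\erfc(1)=0.1572\ldots
\end{gather*}
They yield
\[
\int_0^\infty(\varphi-2)_+<1.06,\quad \int_0^\infty(\varphi-3)_+<0.62,\quad
\int_1^\infty\varphi<0.63,\quad \int_2^\infty\varphi<0.12 .
\]
The mean of a convex function over an interval is at least its value at the
midpoint. Using this twice, we get for every integer $m\ge1$
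\begin{equation}\label{eq:tail}
\sum_{K>m}\varphi\Bigl(\frac Km\Bigr)
\le\int_{m+1/2}^\infty\varphi\Bigl(\frac xm\Bigr)dx
\le0.63m-\frac12\varphi\Bigl(1+\frac1{4m}\Bigr)\le0.63m-0.34 .
\end{equation}
Hence $\int_m^\infty\theta(x,m)\,dx\le1.26m-0.34$, and so
\begin{align}
\int_0^\infty\bigl(\theta(x,m)-2\cdot\ind{x\le m}\bigr)_+dx&\le2.32m-0.34,
\label{eq:t2}\\
\int_0^\infty\bigl(\theta(x,m)-3\cdot\ind{x\le m}\bigr)_+dx&\le1.88m-0.34.
\label{eq:t3}
\end{align}
Write $M=M_z$ and $\mu=\mu_z$. There are three cases.

\textbf{Case $M=\mu=1$.} By~\eqref{eq:t2}, $\int F_z\le2\cdot1.98<4=2h_z\mu$.

\textbf{Case $\mu\ge2$.} Applying~\eqref{eq:t2} to $M$ and to $\mu$ gives
$\int F_z\le3(M+\mu)$. This is at most $2(M+1)\mu$, because
$3M+\mu\le4M\le2M\mu$.

\textbf{Case $\mu=1$ and $M\ge2$.} Here
\[
F_z(x)\le\bigl(\theta(x,M)-3\cdot\ind{x\le M}\bigr)_+
        +\bigl(\theta(x,1)-\ind{x\le2}\bigr)_+ .
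\]
The second term equals $1+(\varphi(x)-2)_+$ for $x\le1$. For $x>1$ it is at most
$\varphi(x)\ind{x>2}+\varphi(\lceil x\rceil)$. By~\eqref{eq:tail}, its integral
is at most $2.06+0.12+0.29=2.47$. With~\eqref{eq:t3} we obtain
$\int F_z\le1.88M+2.13\le2(M+1)$.
\end{proof}

\begin{lemma}\label{lem:share}
$\displaystyle\frac14\sum_{(z,y)}X(z,y)\le\alpha\sum_z\mu_z+12n\ln\alpha+24n$.
\end{lemma}
\begin{proof}
We share the costs by a truncated form of the weights in the Schur test. Let
$s(z,y)=\min(h_y,2h_z)/(2h_z)$. Then $s(z,y)+s(y,z)\ge1$: either one of the terms
equals $1$, or their sum is $\frac12(h_y/h_z+h_z/h_y)$. We claim that
\begin{equation}\label{eq:share}
X(z,y)\le s(z,y)F_z(d)+s(y,z)F_y(d).
\end{equation}
If $\ind{d\le M_z}=\ind{d\le M_y}$, the monotonicity of $\theta$ gives
$X(z,y)\le\min(F_z(d),F_y(d))$, and the claim follows. Otherwise we may assume
$M_z<d\le M_y$. Then $F_z(d)<4$ and $s(z,y)\ge1/2$, so
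$X(z,y)\le F_z(d)-2\le s(z,y)F_z(d)$. This proves~\eqref{eq:share}. Summing it
gives
\begin{equation}\label{eq:sumshare}
\sum_{(z,y)}X(z,y)\le\sum_{z\notin\{0,n\}}\frac1{h_z}
\sum_{y\text{ twin of }z}\min(h_y,2h_z)\,F_z\Bigl(\frac{|y-z|}\alpha\Bigr).
\end{equation}

Fix $z$ and write $h=h_z$. For the twins $y$ of $z$, the real intervals
$[y-a_y,\,y+b_y]$ have disjoint interiors, since steps of the same type do not
touch a common block. Each has length $a_y+b_y\ge h_y$. Choose in it a
subinterval $J_y$ of length $\min(h_y,2h)$ that contains $y$. The inner sum
in~\eqref{eq:sumshare} equals $\sum_y\int_{J_y}F_z(|y-z|/\alpha)\,dx$.

Call a real $x$ \emph{exceptional} if $|x-z|\le2h$ or
$\bigl||x-z|-\alpha M_z\bigr|\le2h$. Let $x\in J_y$ be not exceptional. Since
$|x-y|\le2h$, we have $0<|x-z|-2h\le|y-z|$, and these two numbers lie on the same
side of $\alpha M_z$. So the integrand at $x$ is at most
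$F_z((|x-z|-2h)/\alpha)$. All such $x$ together contribute at most
$2\alpha\int_0^\infty F_z\le4\alpha h\mu_z$, by Lemma~\ref{lem:integral}.

The exceptional points have measure at most $12h$. Since $|y-z|\ge1$, the
integrand there is at most
\[
2\,\theta(1/\alpha,M_z)\le4+4\ln(\alpha M_z)\le4(\ln\alpha+M_z).
\]
Thus $z$ contributes at most $4\alpha\mu_z+48(\ln\alpha+M_z)$
to~\eqref{eq:sumshare}. There are fewer than $n$ steps $z\notin\{0,n\}$, and
$\sum_zM_z\le2n$.
\end{proof}

\begin{theorem}\label{thm:two}
For every word $w$ of length $n$ and every real $\alpha\ge1$, we have
\[
|\G|\le(2\alpha+13\ln\alpha+28)\,n .
\]
\end{theorem}
\begin{proof}
By~\eqref{eq:main} and Lemma~\ref{lem:share},
$|\G|\le\alpha\sum_z(M_z+\mu_z)+13n\ln\alpha+28n$. Now apply~\eqref{eq:budget}.
\end{proof}

The proof of Theorem~\ref{thm:uniform} carries over to gapped palindromes. We
anchor two words at every position, one read to the right and one read to the
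left. This multiplies the available energy by four, while a gapped palindrome
uses twice as many pairs as a repeat. The details are in Appendix~\ref{app:pal}.

\section{Lower bound}

The words $(0110)^k$, used in~\cite{CKK} to show that the order $\alpha n$ is
attained, have about $\alpha n/4$ maximal $\alpha$-gapped repeats. We go beyond
$\alpha n$ by interleaving blocks of zeros of very different lengths.

\begin{theorem}\label{thm:lower}
For every $\varepsilon>0$ there is an $\alpha_0$ such that, for every
$\alpha\ge\alpha_0$ and all sufficiently large $n$, some binary word of length
$n$ has at least $(23/20-\varepsilon)\alpha n$ maximal $\alpha$-gapped repeats
with a nonempty gap between the arms.
\end{theorem}
\begin{proof}
Fix an integer $J\ge1$ and a positive multiple $B$ of $6$. For $1\le j\le J$,
call an integer $i$ \emph{$j$-marked} if $i\bmod(3B^j/2)<B^j/2$. The \emph{level}
of $i$ is the least $j$ for which $i$ is $j$-marked, or $J+1$ if there is none.
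Let $U_j$ be the set of integers of level at least $j$. For $j\ge2$ this set has
period $3B^{j-1}/2$, which divides $B^j/2$. By induction, $U_j$ has density
$q_j=(2/3)^{j-1}$.

Let $L_i=B^j$, where $j$ is the level of $i$. For $\alpha\ge B^{J+1}$, let $A$ be
the largest multiple of $B^{J+1}$ not exceeding $\alpha$. Our word $w$ is the
prefix of length $n$ of $v_0v_1v_2\cdots$, where
\[
v_i=\bigl(0^{L_i-1}1\bigr)^{A/L_i}.
\]

Take $i,i'$ with $D=|i-i'|\le L_i-2$. Let $x$ be the position of a letter $1$ in
$v_i$, and let $y$ be the last position of an occurrence of $0^{D+2}$ in
$v_{i'}$. Both positions are preceded by $0^{D+1}$, they carry different letters,
and $|x-y|<(D+1)A\le\alpha(D+1)$. So the arms of a maximal $\alpha$-gapped repeat
end at $x-1$ and $y-1$. Different pairs $(x,y)$ give different repeats. The pair
$(i,i')$ therefore yields at least
\begin{equation}\label{eq:lower}
\frac{A^2}{L_i}\Bigl(1-\frac{D+2}{L_{i'}}\Bigr)
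\end{equation}
repeats.

Fix $j\le J$ and write $L=B^j$. Consider a maximal interval $I$ of $j$-marked
integers. It has length $L/2$ and contains $q_jL/2$ integers of level $j$. We
sum~\eqref{eq:lower} over these $i$ and over all $i'\in U_j$ with $D\le L-2$.
Below, $o(1)$ refers to $B\to\infty$ with $J$ fixed. Recall that $U_j$ has a
period of length $o(L)$.
\begin{itemize}
\item Each $i$ has $(2q_j+o(1))L$ partners $i'$.
\item If $i'$ has level greater than $j$, then $(D+2)/L_{i'}\le1/B$.
\item If $i'$ has level $j$, then $i'\in I$, because different maximal intervals
  of $j$-marked integers are more than $L$ apart. There are $(q_jL/2)^2$ such
  pairs $(i,i')$, and their mean distance is $(1/6+o(1))L$.
\end{itemize}
The sum is thus
\[
\frac{A^2}{L}\Bigl(q_j^2L^2-\frac{q_j^2L^2}{24}+o(L^2)\Bigr)
=\Bigl(\frac{23}{24}q_j^2+o(1)\Bigr)A^2L .
\]
There is one interval $I$ for every $3AL/2$ letters of $w$. The two ends of $w$
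affect a number of pairs that is bounded independently of $n$. Hence
\[
\liminf_{n\to\infty}\frac{|\G|}{\alpha n}
\ge\frac A\alpha\Bigl(\frac{23}{36}\sum_{j=1}^J\Bigl(\frac49\Bigr)^{j-1}+o(1)\Bigr).
\]
Choosing first $J$, then $B$, and then $\alpha$ large brings the right side
arbitrarily close to $\frac{23}{36}\cdot\frac95=\frac{23}{20}$.

Finally, a repeat whose arms touch or overlap is $1$-gapped. By
Theorem~\ref{thm:uniform} there are fewer than $3.1n$ maximal ones, which is at
most $\varepsilon\alpha n/2$ for large $\alpha$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{runs}
H.~Bannai, T.~I, S.~Inenaga, Y.~Nakashima, M.~Takeda, and K.~Tsuruta.
\newblock The ``runs'' theorem.
\newblock \emph{SIAM J. Comput.}, 46(5), 2017. arXiv:1406.0263.

\bibitem{CKK}
M.~Crochemore, R.~Kolpakov, and G.~Kucherov.
\newblock Optimal bounds for computing $\alpha$-gapped repeats.
\newblock In \emph{Proc. LATA}, pages 245--255, 2016. arXiv:1509.01221.

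\bibitem{Delsarte}
P.~Delsarte.
\newblock An algebraic approach to the association schemes of coding theory.
\newblock \emph{Philips Res. Rep. Suppl.}, 10, 1973.

\bibitem{GIIKM}
P.~Gawrychowski, T.~I, S.~Inenaga, D.~K\"oppl, and F.~Manea.
\newblock Efficiently finding all maximal $\alpha$-gapped repeats.
\newblock In \emph{Proc. STACS}, pages 39:1--39:14, 2016. arXiv:1509.09237.
\newblock Journal version in \emph{Theory Comput. Syst.}, 62(1), 2018.

\bibitem{HNST}
T.~Horiyama, Y.~Numata, K.~Seto, and S.~Tsujie.
\newblock On gapped repeats in a cyclic Fibonacci word.
\newblock arXiv:2606.02071, 2026.

\bibitem{IK}
T.~I and D.~K\"oppl.
\newblock Improved upper bounds on all maximal $\alpha$-gapped repeats and
  palindromes.
\newblock \emph{Theoret. Comput. Sci.}, 753, 2019. Bounds quoted from
  arXiv:1802.10355.

\bibitem{KK09}
R.~Kolpakov and G.~Kucherov.
\newblock Searching for gapped palindromes.
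\newblock \emph{Theoret. Comput. Sci.}, 410(51):5365--5373, 2009.

\bibitem{KKO}
R.~Kolpakov, G.~Kucherov, and P.~Ochem.
\newblock On maximal repetitions of arbitrary exponent.
\newblock \emph{Inform. Process. Lett.}, 110, 2010. arXiv:0906.4750.

\bibitem{KPPK}
R.~Kolpakov, M.~Podolskiy, M.~Posypkin, and N.~Khrapov.
\newblock Searching of gapped repeats and subrepetitions in a word.
\newblock In \emph{Proc. CPM}, pages 212--221, 2014. arXiv:1309.4055.

\bibitem{YNSH}
K.~Yamane, Y.~Nakashima, K.~Seto, and T.~Horiyama.
\newblock Maximal $\alpha$-gapped repeats in a Fibonacci string.
\newblock In \emph{Proc. SOFSEM}, 2025.

\end{thebibliography}

\appendix
\section*{Appendix}

\section{A short history of the bound}

Kolpakov, Kucherov and Ochem~\cite{KKO} bounded the number of maximal repetitions
of exponent at least $1+\delta$ by $n\ln n/\delta$. For maximal $\alpha$-gapped
repeats, where $\alpha$ plays the role of $1/\delta$, Kolpakov et al.~\cite{KPPK}
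proved the bound $\bigo(\alpha^2n)$ and noted the lower bound $\Omega(\alpha n)$.
The order $\alpha n$ was settled in 2015 by~\cite{CKK} and~\cite{GIIKM}. The
latter paper gave the constant $18$ and an $\bigo(\alpha n)$-time algorithm for
integer alphabets. I and K\"oppl~\cite{IK} refined its point analysis to obtain
the constant $12.43\ldots$, which is the latest one listed in the June 2026
paper~\cite{HNST}. For the special case of Fibonacci words, the constant is known
to lie between $0.04$ and $2.1$ (see~\cite{YNSH}, as reported in~\cite{HNST}).

\section{Gapped palindromes}\label{app:pal}

As in~\cite{IK}, a \emph{gapped palindrome} is a triple $(i,j,\ell)$ with
$1\le i\le j$, $\ell\ge1$, $j+\ell-1\le n$ and
$w[j,j+\ell-1]=w[i,i+\ell-1]^{\intercal}$. It is \emph{$\alpha$-gapped} if
$p=j-i\le\alpha\ell$. It is \emph{maximal} if $w[i-1]\ne w[j+\ell]$ and
$w[i+\ell]\ne w[j-1]$. The last condition fails whenever $0<p\le\ell+1$. So a
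maximal gapped palindrome is either \emph{ordinary}, with $p=0$, or
\emph{proper}, with $p\ge\ell+2$. Let $\GP$ be the set of maximal $\alpha$-gapped
palindromes of both kinds.

\begin{theorem}\label{thm:pal}
For every word $w$ of length $n$ and every real $\alpha\ge1$, we have
$|\GP|<\bigl(6.2\sqrt{\alpha^2+1}+1\bigr)n$.
\end{theorem}
\begin{proof}
Let $S$ consist of the $2n$ different words $\rho_x=w[x,n+1]$ and
$\sigma_x=w[0,x]^{\intercal}$ for $1\le x\le n$, both with anchor $x$. Apply
Lemma~\ref{lem:energy} with $\kappa=1/\sqrt{10(\alpha^2+1)}$, $r=1$ and $t_k=k$.
By~\eqref{eq:mass}, the right side is less than
$4\cdot1.0001\sqrt{10\pi(\alpha^2+1)}\,n$.

Let $(i,j,\ell)\in\GP$ and $1\le k\le\ell$. By maximality, each of the pairs
\[
\{\rho_{i+\ell-k},\ \sigma_{j+k-1}\}\qquad\text{and}\qquad
\{\sigma_{i+k-1},\ \rho_{j+\ell-k}\}
\]
has a longest common prefix of length exactly $k$. Each pair determines the
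palindrome, by extending the match in both directions. For a proper palindrome
these $2\ell$ pairs are different. For an ordinary one the two pairs coincide for
each $k$, which leaves $\ell$ different pairs.

The anchors in the two pairs differ by $p+\delta$ and $p-\delta$, where
$\delta=2k-\ell-1$ and so $|\delta|<\ell$. Since
$e^{-(u+v)^2}+e^{-(u-v)^2}\ge2e^{-u^2-v^2}$ for all real $u,v$, we get
\[
\gamma_k(p+\delta)+\gamma_k(p-\delta)
\ge\frac2k\exp\Bigl(-\frac{\kappa^2(p^2+\ell^2)}{k^2}\Bigr)
\ge\frac2k\exp\Bigl(-\frac{\ell^2}{10k^2}\Bigr).
\]
Each pair is counted in both orders. By Lemma~\ref{lem:weight}, a proper
palindrome therefore contributes at least $4e^{-1/10}$ to the left side, and an
ordinary one at least $2e^{-1/10}$. If there are $N$ proper and $N_0$ ordinary
ones, then $N+N_0/2<6.2\sqrt{\alpha^2+1}\,n$. A maximal ordinary palindrome is
determined by its center, so $N_0<2n$, and the theorem follows.
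\end{proof}

\end{document}
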